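\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\usepackage{braket}

\begin{document}

\title{Universal pairing of electro-magnetic bosons under spin-orbit coupling:\\ motion, Berry phase and radiative decay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The long-range exchange acts on two-dimensional excitons as a spin-orbit (SO) coupling. In a magnetic field it turns the biexciton into a Feshbach resonance with a $d$-wave halo. The existing theory describes a pair at rest in a two-channel approximation and neglects retardation. We solve the threshold problem with all spin channels, for general short-range potentials and any strength of the SO coupling. Motion stabilizes the pair: the dissociation field grows linearly with the modulus of the total momentum. A single length fixes, in closed form, the width of a moving pair, its halo and the resonant part of its Berry phase. The same length fixes the decay rate of a pair at rest when retardation is included. At the resonance this rate is enhanced by the universal factor $2+3\pi/8$.
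\end{abstract}

\maketitle

Biexcitons are an established source of entangled photons \cite{Dots}. In monolayers of transition metal dichalcogenides (TMD's) they are bound by tens of meV \cite{Hao2017} and are free to move in the plane. Their constituents feel the long-range electron-hole exchange, which adds a linear term to the exciton dispersion and couples the exciton spin to its momentum \cite{Sham,Glazov}. This effective spin-orbit (SO) coupling is strong enough to affect the binding itself \cite{Kwong2021}.

Andreev \cite{Andreev2022} predicted that the SO coupling produces a Feshbach resonance at a transverse magnetic field $B_r$. He found a width $\propto E^3$ above the resonance and a halo with $L_z=-2\hbar$ at its threshold. His calculation keeps two channels, uses a step function for the molecular form factor, sets the center-of-mass (c.o.m.) momentum $\bm K$ to zero and excludes the light cone. His later work treats an $s$-wave resonance induced by strain \cite{Andreev2023}, and retardation in a driven exciton gas \cite{Andreev2026}. The decay of a biexciton into free photons and guided polaritons has been studied at zero field \cite{Ivanov}. For SO-coupled atoms, motion of a pair is known to weaken the binding in some settings and to favor it in others \cite{Atoms}. We know of no treatment of motion or retardation at the resonance of Ref.~\cite{Andreev2022}.

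In this paper we show that both effects enter at leading order, and we compute them without a channel truncation or a model form factor. Near the resonance the potentials enter through $B_r$, the mean number $n$ of reversed spins in the pair, and one length $\ell$. Our main results are the dissociation field of a moving pair [Eq.~\eqref{cusp}], its width [Eq.~\eqref{width}], its halo and Berry phase [Eqs.~\eqref{halo} and \eqref{Berry}], and the decay rate of a pair at rest with retardation [Eq.~\eqref{rad}]. They are exact leading terms at small energy, momentum and detuning, and involve no expansion in the SO coupling or in the potentials. The Berry phase also gives a meaning to the emergent quantum number, whose properties were left open in Ref.~\cite{Andreev2022}. The method adapts the threshold perturbation theory of Klaus and Simon and of Jensen and Nenciu \cite{Threshold}.

We begin with the non-retarded exciton Hamiltonian of Ref.~\cite{Andreev2022}. Put $\hbar=1$, $b=\mu_BgB>0$ and $u=\upsilon/2$, where $\upsilon$ is the exchange velocity. With the energy counted from the lower Zeeman level,
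\begin{equation}
\label{SP}
\begin{split}
h(\bm p)&=\frac{p^2}{2m}+s(\bm p)+2b\ket{\downarrow}\bra{\downarrow},\\
s(\bm p)&=up\begin{pmatrix}1&e^{-2i\theta}\\ e^{2i\theta}&1\end{pmatrix}
\end{split}
\end{equation}
in the basis $\ket{\uparrow},\ket{\downarrow}$ of the states with $S_z=\pm1$. Here $\theta$ is the polar angle of $\bm p$. The matrix $s$ is non-negative and annihilates the transverse state $\ket{\perp}=(e^{-i\theta}\ket{\uparrow}-e^{i\theta}\ket{\downarrow})/\sqrt2$. The lower branch of \eqref{SP} is the increasing function
\begin{equation}
\begin{split}
\epsilon(p)&=\frac{p^2}{2m}+up+b-\sqrt{b^2+u^2p^2}\\
&=up+\Bigl(\frac1m-\frac{u^2}{b}\Bigr)\frac{p^2}{2}+O(p^4).
\end{split}
\end{equation}

Two bosons with the momenta $\bm p_{1,2}=\bm K/2\pm\bm k$ are described by
\begin{equation}
H=H_0+V,\qquad H_0=h(\bm p_1)\oplus h(\bm p_2),
\end{equation}
where $\oplus$ is the Kronecker sum and $V=\sum V_{\sigma\sigma'}(r)\ket{\sigma\sigma'}\bra{\sigma\sigma'}$. We keep all four spin states. Bose symmetry pairs the antisymmetric one with odd orbital waves. The lowest eigenvalue of $H_0$ is $t(\bm k)=\epsilon(p_1)+\epsilon(p_2)$, with the spinor
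\begin{equation}
\label{xi}
\ket{\xi}=\ket{\uparrow\uparrow}-\frac{u}{2b}\bigl(p_1e^{2i\theta_1}\ket{\downarrow\uparrow}+p_2e^{2i\theta_2}\ket{\uparrow\downarrow}\bigr)+O(p^2).
\end{equation}
The other three eigenvalues are at least $2b$. The continuum starts at $E_K=\min t=uK+O(K^2)$. We write $\int_{\bm k}=\int d^2k/(2\pi)^2$.

The potentials are assumed to be bounded and of finite range. As in Ref.~\cite{Andreev2022}, $V_{\uparrow\downarrow}=V_{\downarrow\uparrow}$ has one bound state and $V_{\uparrow\uparrow}=V_{\downarrow\downarrow}$ has none. Precisely, $H_\mathrm{bare}=k^2/m+V$ has a single negative eigenvalue $-\varepsilon_b$, the $s$-wave biexciton. We also assume that $\bar V=\int V_{\uparrow\downarrow}d^2r<0$ and that $V_{\uparrow\uparrow}$ is not identically zero.

Let us first construct the exact threshold state. At $\bm K=0$ one has $H=H_\mathrm{bare}+Y$ with $Y=s(\bm k)\oplus s(-\bm k)+2bN$, where $N$ counts the $\downarrow$ spins. The matrix $Y$ is positive definite for $k\neq0$. Both terms commute with
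\begin{equation}
J=L_z+S_z ,
\end{equation}
where $L_z$ refers to the relative motion. We use the familiar fact that a constant costs no kinetic energy in two dimensions. Let $\tau(\bm k)=2\pi/(\beta k^2)$ for $e^{-2\beta}<k<e^{-\beta}$, and zero otherwise. As $\beta\to\infty$, one has $\tau(\bm r)\to1$ within the range of $V$, while $\int_{\bm k}k^2\tau^2=2\pi/\beta\to0$.

At $b=0$ the expectation value of $H$ in the state $\tau\ket{\perp\perp}$ tends to $\bar V/2<0$. Hence the pair is bound in weak fields for any $\upsilon$. For $2b\geq\varepsilon_b$ one has $H\geq H_\mathrm{bare}+2bN\geq0$. Since $H$ increases with $b$, a negative eigenvalue exists exactly for $b<b_r$, with $0<b_r\leq\varepsilon_b/2$. This defines $B_r$. The subscript $r$ will denote quantities at $b=b_r$, $\bm K=0$ and zero energy, and $G_r=H_{0r}^{-1}$.

The singularity $H_0^{-1}=O(1/k)$ is integrable, so $H_0^{-1/2}VH_0^{-1/2}$ is compact and continuous in $b>0$. Its lowest eigenvalue therefore equals $-1$ at $b_r$. This yields a zero-energy solution
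\begin{equation}
\Psi_0=G_rf_0,\qquad f_0=-V\Psi_0 .
\end{equation}
Every such solution has $\braket{H_\mathrm{bare}}=-\braket{Y}<0$. The form $\braket{H_\mathrm{bare}}$ cannot be negative definite on a two-dimensional space, and it is non-negative for $J\neq0$. Thus $\Psi_0$ is unique and has $J=0$.

Its $\uparrow\uparrow$ and $\downarrow\downarrow$ components are then $d$ waves. Since $f_0(\bm r)$ has finite support,
\begin{equation}
\label{f0}
f_0(\bm k)=2b_r\ell\,(\ket{\uparrow\downarrow}+\ket{\downarrow\uparrow})+O(k^2)
\end{equation}
with a constant $\ell$. Applying $G_r$ and using \eqref{xi}, we find
\begin{equation}
\label{Psi0}
\Psi_0(\bm k)=\ell\,\bigl(\ket{\uparrow\downarrow}+\ket{\downarrow\uparrow}-e^{-2i\theta}\ket{\uparrow\uparrow}\bigr)+O(k).
\end{equation}
So $\Psi_0$ is bounded and normalizable. We normalize it to unity and choose $\ell\geq0$. The two parameters of the theory are
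\begin{equation}
\ell=\int\Psi_{0,\uparrow\downarrow}(\bm r)\,d^2r,\qquad n=\braket{\Psi_0|N|\Psi_0}.
\end{equation}

Neither of them vanishes. On the states $\Psi_0$ and $\tau(\ket{\uparrow\downarrow}+\ket{\downarrow\uparrow})$ the matrix of $H_\mathrm{bare}$ has, as $\beta\to\infty$, the diagonal elements $-\braket{Y}$ and $2\bar V$ and the off-diagonal element $-4b_r\ell$. It cannot be negative definite, so $\ell^2\geq|\bar V|\braket{Y}/8b_r^2>0$, and consequently $n>0$. Reflecting $\Psi_0$ by $\theta\to-\theta$, $\uparrow\leftrightarrow\downarrow$ gives a state of energy $4b_r(1-n)$, which shows that $n\leq1$.

We now move away from this point. Let $z=E+i0$, $G=(H_0-z)^{-1}$ and $w=|V|^{1/2}$. The exact $T$-matrix is
\begin{equation}
T=wM^{-1}w,\qquad M=\operatorname{sgn}V+wGw,
\end{equation}
where $M$ acts on functions supported where $V\neq0$. The kernel of $M_r$ is spanned by the vector $\phi_0$ with $w\phi_0=f_0$. Let $Q$ project onto its orthogonal complement. Since $wG_rw$ is compact, $QM_rQ$ has a bounded inverse there. Block inversion gives
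\begin{subequations}
\label{Schur}
\begin{align}
M^{-1}&=Q(QMQ)^{-1}Q+\frac{\ket{\phi}\bra{\tilde\phi}}{F(E)},\\
\phi&=\phi_0-(QMQ)^{-1}QM\phi_0,\\
F(E)&=\braket{\phi_0|M|\phi}=\braket{\phi|M|\phi},
\end{align}
\end{subequations}
where $\tilde\phi$ is built from $M^\dagger$ in the same way as $\phi$ from $M$. We put $f=w\phi$ and $\tilde f=w\tilde\phi$. Bound states are the zeros of $F$ below $E_K$, and their wave function is $\Psi=Gf$.

The small parameter is $\lambda=|E|+uK+|b-b_r|$. All estimates are at fixed $m$, $\upsilon$ and $V$, in units set by these quantities. Any function $w\phi$ has finite support, so its Fourier transform and the derivatives of the latter are bounded by constants times $\|\phi\|$. Momenta $k\gtrsim1$ need no special care, because there $G$ is bounded and smooth in the parameters. We divide the remaining momenta into an inner region $k<C\lambda$ and an outer region, with $C$ so large that $G=O(1/k)$ in the latter.

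Suppose for now that $|E-uK|$ exceeds a fixed fraction of $\lambda$. In the inner region $t-E=u(p_1+p_2)-E+O(\lambda^2)$. For $E<uK$ this is at least of order $\lambda$. For $E>uK$ it has a simple zero on a nearly elliptic curve. The curve stays at a distance of order $\lambda$ from the points $\bm k=0,\pm\bm K/2$, the only ones where our integrands are not smooth. After rescaling $\bm k$ by $\lambda$, the principal-value and $\delta$-function integrals are therefore bounded. In both cases $G$ counts as $O(1/(k+\lambda))$.

The perturbation $W=H_0-z-H_{0r}$ is $O(\lambda)$ for all $\bm k$. We write it as $W_0+W_1+W_2$, where
\begin{equation}
\begin{split}
W_0&=2(b-b_r)N-z,\\
W_1&=\tfrac12(\bm K\cdot\nabla s)(\bm k)\oplus\tfrac12(\bm K\cdot\nabla s)(-\bm k),
\end{split}
\end{equation}
and $W_2=O(\lambda^2/(k+\lambda))$ by Taylor's formula. The term $W_0$ conserves $J$, and $W_1$ changes it by $\pm1$. The identity $G-G_r=-GWG_r$ and the boundedness of $\Psi_0$ give
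\begin{subequations}
\label{est}
\begin{align}
\|M-M_r\|&=O(\lambda\ln\lambda),\\
M\phi_0&=-wGW\Psi_0\nonumber\\
&=-wG_r(W_0+W_1)\Psi_0+O(\lambda^2\ln\lambda),\\
\braket{\phi_0|M|\phi_0}&=\braket{\Psi_0|WGW-W|\Psi_0}\nonumber\\
&=E-\Delta+O(\lambda^2).
\end{align}
\end{subequations}
Here $\Delta=2n(b-b_r)$ is the detuning, and we used $\braket{\Psi_0|W_1|\Psi_0}=0$. Substitution into \eqref{Schur} yields
\begin{subequations}
\begin{align}
F(E)&=E-\Delta+O(\lambda^2),\label{F}\\
f&=f_0+f_1+O(\lambda^2\ln\lambda).\label{f}
\end{align}
\end{subequations}
The correction $f_1$ has a $J=0$ part linear in $E$ and $b-b_r$, and $J=\pm1$ parts linear in $\bm K$.

An $s$ wave in the $\uparrow\uparrow$ channel has $J=2$ and is thus absent from $f_1$. This is the reason for the universality of what follows. In the inner region Eqs.~\eqref{xi}, \eqref{f0} and \eqref{f} give
\begin{equation}
\label{vertex}
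\begin{split}
\braket{\xi(\bm k)|f(\bm k)}&=-u\ell\,\gamma(\bm k)+O(\lambda^2\ln\lambda),\\
\gamma(\bm k)&=p_1e^{-2i\theta_1}+p_2e^{-2i\theta_2},
\end{split}
\end{equation}
and the same holds for $\tilde f$. It follows that the inner region contributes $O(\lambda^2)$ to $F'(E)=\braket{\tilde f|G^2|f}$. In the outer region
\begin{equation}
\label{diff}
Gf-\Psi_0=G(f-f_0-W\Psi_0)=O(\lambda/k),
\end{equation}
and likewise for $\tilde f$. Hence $F'(E)\to\|\Psi_0\|^2=1$.

Let us apply these results to a moving pair, starting with its decay at $\Delta>uK$. The real part of $F$ vanishes at $E_*=\Delta+O(\lambda^2)$. Its imaginary part is exactly $\pi\int_{\bm k}|\braket{\xi|f}|^2\delta(t-E)$. Near $E_*$ the resonant part of the on-shell $T$-matrix is therefore
\begin{equation}
\label{BW}
T^{(\mathrm{res})}(\bm k',\bm k)\simeq\frac{u^2\ell^2\gamma(\bm k')\gamma^*(\bm k)}{E-E_*+i\Gamma/2},
\end{equation}
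with $\Gamma=2\pi u^2\ell^2\int_{\bm k}|\gamma|^2\delta(up_1+up_2-E)$. Here and below $\simeq$ means that the corrections vanish relative to the scale of the leading term as $\lambda\to0$.

We evaluate $\Gamma$ in elliptic coordinates, $p_1+p_2=K\cosh\mu$ and $p_1-p_2=K\cos\nu$, with $0\leq\nu<2\pi$. Let $a_1=\sinh^2\mu$, $a_2=\sin^2\nu$ and $\vartheta=\theta_1-\theta_2$. Then
\begin{equation}
\label{ell}
\begin{gathered}
d^2k=p_1p_2\,d\mu\,d\nu,\qquad p_1p_2=\tfrac14K^2(a_1+a_2),\\
\cos\vartheta=\frac{a_2-a_1}{a_2+a_1}.
\end{gathered}
\end{equation}
From $|\gamma|^2=(p_1+p_2)^2-4p_1p_2\sin^2\vartheta$ we get
\begin{equation*}
p_1p_2|\gamma|^2=K^4\bigl[\tfrac14(1+a_1)(a_1+a_2)-a_1a_2\bigr].
\end{equation*}
The average over $\nu$ is $K^4(2a_1^2-a_1+1)/8$, and the $\delta$ function sets $\cosh\mu=E/uK$. The result is
\begin{equation}
\label{width}
\Gamma\simeq\frac{\ell^2E^3}{\upsilon^2}\,\frac{1-\frac52x^2+2x^4}{\sqrt{1-x^2}},\qquad x=\frac{\upsilon K}{2E},
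\end{equation}
for any fixed $x<1$. At $x=0$ this is the cubic law of Ref.~\cite{Andreev2022}, now with its exact coefficient. Motion first narrows the resonance, by a factor of almost three at $x^2=(21-\sqrt{57})/24$, and then broadens it as the continuum edge is approached. The vertex $\gamma$ vanishes when $\bm p_1$ and $\bm p_2$ are orthogonal and equal in length. Such a breakup is allowed kinematically at $x=1/\sqrt2$ and is suppressed by interference.

To locate the dissociation field we need Eq.~\eqref{F} for all $E<E_K$, including the edge where $G$ is more singular. For this step only, we exclude the accidental case $b_r=mu^2$. Then $\epsilon(p)$ is strictly convex or strictly concave at small $p$. In the convex case $E_K=2\epsilon(K/2)$, and we compare $t$ with $2\epsilon((p_1+p_2)/2)$. In the concave case $E_K=\epsilon(K)$, and we compare $t$ with $\epsilon(p_1+p_2)$. In the inner region this gives
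\begin{equation*}
t-E_K\geq\tfrac12uK(\cosh\mu-1)+\mathrm{const}\cdot K^2\chi^2,
\end{equation*}
with a positive constant and with $\chi=|\cos\nu|$ or $|\sin\nu|$, respectively. For $\mu<1$ one has $k\,d^2k=O(K^3)(\mu+\chi)\,d\mu\,d\nu$ in both cases. For $\mu>1$ the ratio $k/(t-E_K)$ is bounded. Integration yields
\begin{equation}
\label{edge}
\int_{k<C\lambda}\frac{k\,d^2k}{t-E}=O(\lambda^{3/2})
\end{equation}
uniformly in $E<E_K$.

In the inner region, replace the denominator $t-E$ of $G$ by a larger constant of order $\lambda$. This only changes $W_2$, so the modified operator obeys \eqref{est}. The omitted part of $M$ is $\int_{\bm k}\rho_{\bm k}\ket{e_{\bm k}}\bra{e_{\bm k}}$ over the inner region, where $0\leq\rho_{\bm k}\leq1/(t-E)$ and $\braket{e_{\bm k}|\phi}=\braket{\xi(\bm k)|(w\phi)(\bm k)}$. We have $\|e_{\bm k}-e_0\|=O(k)$ and $\braket{e_{\bm k}|\phi_0}=O(\lambda)$. By \eqref{edge}, replacing $e_{\bm k}$ with $e_0$ causes an error $O(\lambda^{3/2})$ in norm and $O(\lambda^{5/2})$ in $\braket{\phi_0|M|\phi_0}$.

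Thus $M=\hat M+\rho\ket{e_0}\bra{e_0}$, where $\rho\geq0$ may be large, while $\hat M\to M_r$, $\hat M\phi_0=O(\lambda)$ and $\braket{\phi_0|\hat M|\phi_0}=E-\Delta+O(\lambda^2)$. The rank-one term can be summed exactly:
\begin{equation}
\label{rank1}
F=\hat F+\frac{\rho\,|\braket{e_0|\hat\phi}|^2}{1+\rho\,U},\quad U=\braket{e_0|Q(Q\hat MQ)^{-1}Q|e_0}.
\end{equation}
The hats mark the quantities \eqref{Schur} built from $\hat M$. In particular, $\hat F$ obeys \eqref{F} and $\braket{e_0|\hat\phi}=O(\lambda)$.

As $\lambda\to0$, $U$ tends to the background coupling $U_r=\braket{\uparrow\uparrow|wM_r^{-1}w|\uparrow\uparrow}$ of the sector $J=2$. To see that it is positive, put $\psi=-G_rwM_r^{-1}w\ket{\uparrow\uparrow}$ and $\Psi_2=\ket{\uparrow\uparrow}+\psi$. Then $H_{0r}\psi=-V\Psi_2$, and
\begin{equation*}
U_r=\braket{\uparrow\uparrow|V|\Psi_2}=\braket{\Psi_2|H_\mathrm{bare}|\Psi_2}+\braket{\psi|Y|\psi}.
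\end{equation*}
The first term is non-negative, because it is the limit of its values on the $J=2$ states $\tau\ket{\uparrow\uparrow}+\psi$. The second is positive, because $\psi=0$ would require $V_{\uparrow\uparrow}\equiv0$. Hence $QMQ$ stays invertible, the last term of $F$ in \eqref{rank1} is $O(\lambda^2)$ for every $\rho$, and Eq.~\eqref{F} holds up to the edge.

Below the edge $F'=\|Gf\|^2>0$, so $F$ has at most one zero. There are no deeper levels, since $H$ differs from $H_r\geq0$ by a bounded operator of order $uK+|b-b_r|$. The pair thus has one bound state, with $E=\Delta+O(\lambda^2)$, if $F(E_K-0)>0$, and none otherwise. It dissociates at
\begin{equation}
\label{cusp}
B_r(K)=B_r+\frac{\upsilon|\bm K|}{4n\mu_Bg}+O(K^2).
\end{equation}
The cusp arises because the continuum edge rises linearly with $K$ and the molecular level does not. Slightly above $B_r$ slow pairs decay, while those with $K$ above $2\Delta/\upsilon$ (to leading order) remain bound.

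We turn to the structure of the bound state. Let $K\to0$ at a fixed ratio $y=E/uK<1$. For $k=O(\lambda)$, Eqs.~\eqref{f} and \eqref{vertex} give $\Psi=\Upsilon\ket{\uparrow\uparrow}+\ell(\ket{\uparrow\downarrow}+\ket{\downarrow\uparrow})+O(\lambda\ln\lambda)$ with the halo
\begin{equation}
\label{halo}
\Upsilon(\bm k)=-\ell\,\frac{p_1e^{-2i\theta_1}+p_2e^{-2i\theta_2}}{p_1+p_2-yK}.
\end{equation}
Motion splits the double vortex of Eq.~\eqref{Psi0} into two single vortices at $\bm k=\pm\bm n_z\times\bm K/2$, where $\bm n_z$ is the normal to the plane. For the pair at rest at $B_r$, Eq.~\eqref{Psi0} and $\int_0^\infty kJ_2(kr)\,dk=2/r^2$ give the tail $\Upsilon(\bm r)\sim\ell e^{-2i\alpha}/\pi r^2$, with $\alpha$ the polar angle of $\bm r$. The oscillating $r^{-3/2}$ tail of Ref.~\cite{Andreev2022} comes from the step in the assumed form factor.

At rest the quantum number $L_z=-2$ of the halo simply expresses $J=0$. In motion $J$ is not conserved, and its mean value acquires a geometric meaning. Let $\Phi$ be the polar angle of $\bm K$. Since $\phi_0$ is invariant under rotations, the construction \eqref{Schur} gives $\Psi(\Phi)=e^{-iJ\Phi}\Psi(0)$, or $J\Psi=i\partial_\Phi\Psi$. The Berry phase \cite{Berry} along a circle of radius $K$ is therefore exactly
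\begin{equation}
\label{BJ}
\Theta(K)=2\pi\braket{J}.
\end{equation}

To compute it, note that $\partial_\Phi W_1$ and $\partial_\Phi W_2$ obey the same bounds as $W_1$ and $W_2$, and that $\partial_\Phi G=-G(\partial_\Phi W)G$. The expansions \eqref{est}, \eqref{f} and \eqref{halo} may thus be differentiated once in $\Phi$. Let $X$ be the $J=\pm1$ part of $f_1-W_1\Psi_0$. It is linear in $\bm K$ and independent of $y$. It is odd in $\bm k$ and hence antisymmetric in spin. On this spin state $H_{0r}\geq2b_r$, so $G_rX=O(\lambda)$. Differentiating the identity in \eqref{diff}, we obtain
\begin{equation*}
J\Psi=JG_rX+O\Bigl(\frac{\lambda^2}{(k+\lambda)^2}+\frac{\lambda^2|\ln\lambda|}{k+\lambda}\Bigr).
\end{equation*}
On each circle $k=\mathrm{const}$ we may write $\braket{\Psi|J|\Psi}=\braket{J\Psi|J^{-1}|J\Psi}$, where $\|J^{-1}\|\leq1$ on the states with $J\neq0$. The momenta $k>R\lambda$ then contribute
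\begin{equation*}
\braket{G_rX|J|G_rX}\equiv\tfrac12\mathcal F_0K^2
\end{equation*}
to $\braket{J}$, with an error $\lambda^2[O(1/R)+o(1)]$. The constant $\mathcal F_0$ is a background Berry curvature, which depends on the potentials but not on the detuning. For $k<R\lambda$ we use \eqref{halo}. Letting $\lambda\to0$ and then $R\to\infty$, we are left with $\int_{\bm k}\operatorname{Re}(\Upsilon^*i\partial_\Phi\Upsilon)$.

The real denominator of $\Upsilon$ need not be differentiated. With the angles measured from $\bm K$,
\begin{equation*}
i\partial_\Phi\gamma=\frac K2\sum_{j=1,2}(2\cos\theta_j+i\sin\theta_j)e^{-2i\theta_j}.
\end{equation*}
We substitute $Ke^{i\theta_1}=p_1+p_2e^{i\vartheta}$ and $Ke^{i\theta_2}=p_2+p_1e^{-i\vartheta}$ and find
\begin{equation*}
\operatorname{Re}(\gamma^*i\partial_\Phi\gamma)=K^2(1+\cos^3\vartheta)-2p_1p_2\sin^4\vartheta .
\end{equation*}
By \eqref{ell}, the product of this expression with $p_1p_2$ is
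\begin{equation*}
K^4\,\frac{a_2^3+3a_1^2a_2-4a_1^2a_2^2}{2(a_1+a_2)^2}.
\end{equation*}
The average of $(a_1+a_2)^{-1}$ over $\nu$ is $[a_1(1+a_1)]^{-1/2}$. This formula and its derivative in $a_1$ reduce the average of the product to $K^4(2e^{-2\mu}-e^{-4\mu})/4$. Collecting the factors,
\begin{equation}
\label{Berry}
\frac{\Theta(K)}{\pi K^2}\to\mathcal F_0+\frac{\ell^2}{4\pi}\int_0^\infty\frac{2e^{-2\mu}-e^{-4\mu}}{(\cosh\mu-y)^2}\,d\mu .
\end{equation}
The second term is the Berry flux of the halo per unit area in momentum space. It vanishes as $y\to-\infty$, that is below the resonance, and grows without bound as $y\to1$. At $B=B_r$ one has $y=0$. The substitution $q=e^{-2\mu}$ then gives the value $(8\ln2-5)\,\ell^2/4\pi$.

For a pair at rest the threshold physics takes place at the smallest momenta, inside the light cone. We now include retardation for this case. Let $q_0$ be the wavenumber of light at the exciton frequency and $\Gamma_0=\upsilon q_0$ the radiative half-width of an exciton at rest. In the Markov approximation the longitudinal and transverse eigenvalues of $s(\bm k)$, formerly $\upsilon k$ and $0$, become \cite{Glazov,Andreev2026}
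\begin{equation}
s_\parallel=\upsilon\kappa,\qquad s_\perp=-\frac{\upsilon q_0^2}{\kappa},\qquad\kappa=\sqrt{k^2-q_0^2},
\end{equation}
with $\kappa=-i|\kappa|$ for $k<q_0$. We add $\Gamma_0$ to $\lambda$ and keep the ratios of $E$ and $\Delta$ to $\Gamma_0$ bounded. In the outer region $s$ changes by $O(q_0^2/k)$, which can be absorbed into $W_2$. The inner region needs a separate calculation, because $s_\perp$ diverges at $k=q_0$.

Retardation conserves $J$, so we may stay in the sector $J=0$. Its spin basis is $e^{-2i\theta}\ket{\uparrow\uparrow}$, $(\ket{\uparrow\downarrow}+\ket{\downarrow\uparrow})/\sqrt2$, $e^{2i\theta}\ket{\downarrow\downarrow}$. Put $z'=z-k^2/m$ and $A=s_\parallel+s_\perp-z'$. Then $H_0-z$ is tridiagonal, with the diagonal $(A,A+2b,A+4b)$ and the off-diagonal elements $(s_\parallel-s_\perp)/\sqrt2$. Since $(s_\parallel-s_\perp)^2=(A+z')^2+4\Gamma_0^2$, its determinant is only quadratic in $A$:
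\begin{equation*}
(4b-2z')(A+2b)(A-A_0),\qquad A_0=\frac{z'^2+4\Gamma_0^2}{4b-2z'} .
\end{equation*}
All elements of $G$ therefore stay finite at $k=q_0$. The middle one is given by
\begin{equation}
\label{G22}
\begin{split}
(4b-2z')\,G_{22}=1&+\frac{A_0(A_0+4b)}{(A_0+2b)(A-A_0)}\\
&+\frac{4b^2}{(A_0+2b)(A+2b)} .
\end{split}
\end{equation}

The cofactors show that $G_{11}$ counts as $O(1/\lambda)$ in the inner integrals, and all other elements as $O(1)$. The pole at $A=-2b$ lies at $\kappa=O(\lambda^2)$ and contributes $O(\lambda^4)$. For $J=0$ the first and third components of any $f$ are $O(k^2)$. The inner region thus contributes $O(\lambda^2)$ to $M$ and $O(\lambda)$ to $dM/dE$. As before, $F=E-\Delta+O(\lambda^2)$, $F'\to1$ and $f=f_0+O(\lambda)$. The imaginary part of $F$ comes from the inner region alone:
\begin{equation*}
\operatorname{Im}F=\operatorname{Im}\braket{f|G|f}=8b_r^2\ell^2\int_{\bm k}\operatorname{Im}G_{22}+O(\lambda^4).
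\end{equation*}
Expanding \eqref{G22} to leading order, we obtain the width $\Gamma\simeq2\operatorname{Im}F$ in the form
\begin{equation}
\label{radint}
\Gamma\simeq2\ell^2\int_{\bm k}\operatorname{Im}\Bigl[\frac{E^2+4\Gamma_0^2}{s_\parallel+s_\perp-E-i0}-s_\parallel-s_\perp\Bigr].
\end{equation}

Put $E=2\Gamma_0\sinh\eta$, and measure $\kappa$ in units of $q_0$ and energies in units of $\Gamma_0$. Then $k\,dk=\kappa\,d\kappa$, and $\kappa$ runs from $-i$ to $0$ and on to $+\infty$. For the last two terms, $\operatorname{Im}\int(1-\kappa^2)\,d\kappa=4/3$. For the first term we use
\begin{equation*}
\frac{\kappa}{\kappa-\kappa^{-1}-E}=1+\frac{1}{2\cosh\eta}\Bigl(\frac{e^{2\eta}}{\kappa-e^{\eta}}-\frac{e^{-2\eta}}{\kappa+e^{-\eta}}\Bigr).
\end{equation*}
The path passes below the pole $\kappa=e^\eta$. The integrals of $1$, $(\kappa-e^\eta)^{-1}$ and $(\kappa+e^{-\eta})^{-1}$ along it have the imaginary parts $1$, $\pi/2+\arctan e^\eta$ and $\arctan e^\eta$. With $E^2+4=4\cosh^2\eta$ we arrive at
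\begin{widetext}
\begin{equation}
\label{rad}
\Gamma\simeq(q_0\ell)^2\,\Gamma_0\left\{e^{2\eta}\cosh\eta+\frac4\pi\left[\frac13+\cosh^2\eta+\cosh\eta\,\sinh2\eta\,\arctan e^{\eta}\right]\right\},\qquad
\sinh\eta=\frac{n\mu_Bg(B-B_r)}{\Gamma_0}.
\end{equation}
\end{widetext}

For $\eta\to+\infty$ this returns $\ell^2E^3/\upsilon^2$, in agreement with \eqref{width}. For $\eta\to-\infty$ the braces tend to $8/3\pi$, which is the golden-rule rate of photon emission by the core. At $B=B_r$, where the non-retarded theory gives zero width, they equal $1+16/3\pi$. The rate at the resonance thus exceeds its plateau below the resonance by the factor $2+3\pi/8\approx3.2$, whatever the potentials.

The two decay channels known at zero field \cite{Ivanov} can be read off from \eqref{radint}. The pole at $k>q_0$ describes dissociation into two guided polaritons and contributes $2e^{2\eta}\cosh\eta$ to the braces. The rest is emission of free photons. At $B_r$ the photon channel takes the fraction $(16-3\pi)/(16+3\pi)\approx26\%$ of all decays. This limits the yield of the photon-pair experiment proposed in Ref.~\cite{Andreev2022}.

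These predictions can be tested without a model of the interaction. The slope $dE/dB=2n\mu_Bg$ of the level relative to the threshold gives $n$, and the plateau of \eqref{rad} gives $\ell$. Equations \eqref{width}, \eqref{cusp}, \eqref{rad} and the resonant term of \eqref{Berry} then have no free parameter. For MoSe$_2$ one has $\Gamma_0\approx1.7$~meV and $q_0\approx8~\mu\mathrm{m}^{-1}$ \cite{Andreev2026}. With a typical valley splitting $2b/B\approx0.23$~meV/T and $n\leq1$, the linear term of \eqref{cusp} raises the dissociation field by more than $3$~T for each $q_0$ of c.o.m. momentum. This figure is only indicative. Our results for moving pairs neglect retardation and require $\Gamma_0\ll\upsilon K\ll b_r$, which is a narrow window in TMD's. We have not treated motion and retardation together.

Finally, we comment on other systems. For cavity polaritons both the dispersion and the TE-TM splitting are quadratic in momentum. The power counting is then different, and our threshold laws do not apply. The identity \eqref{BJ}, however, uses only rotational symmetry. It holds for any isolated pair band that emerges from a $J=0$ state, including bands of polariton pairs and of fermion pairs with Rashba coupling.

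\end{document}
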